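\documentclass[11pt]{article}
\usepackage{amssymb, mathtools, amsthm}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\DDast}{\mathcal{D}^{\ast}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\twome}{2^{\omega}}
\newcommand{\twomel}{2^{<\omega}}
\DeclareMathOperator{\prog}{prog}

\title{A short proof of the equivalence between learning reals\\ and learning probability measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

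\begin{document}
\maketitle

\begin{abstract}
Barmpalias, Fang and Stephan showed that, when effectively orthogonal probability measures are computably parametrized by an effectively closed set of reals, a class of computable parameters is learnable exactly when the corresponding measures are learnable from random data. Their theorem covers explanatory (EX) and behaviorally correct (BC) learning, with a separate argument for each in the harder direction. We give a short proof of the full theorem. It uses one elementary compactness lemma and one construction in each direction, and each construction serves both criteria. As applications, we obtain short proofs of two further theorems from their paper.
\end{abstract}

\section{Introduction}\label{sec:intro}

This note is about the following question, which links statistical inference to identification in the limit:
\begin{equation}\label{eq:question}
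\parbox{12cm}{If a probability distribution is specified by an infinite binary parameter, is finding a program for the distribution from a random sample the same task as finding a program for the parameter from its digits?}
\end{equation}
The second task is the classical one of Gold \cite{Gold}. The first was formalized by Vit\'anyi and Chater \cite{VC}, and its limits were explored in \cite{BFMS,BS}. Barmpalias, Fang and Stephan \cite{BFS} answered \eqref{eq:question} positively for a broad family of parametrizations. Our purpose is to simplify their proof.

We call the elements of $\twome$ \emph{reals} and write $\MM$ for the space of Borel probability measures on $\twome$. A \emph{learner} is a computable function $\LL:\twomel\to\Nat$, and its \emph{guesses} along a real $X$ are the numbers $\LL(X\restr_n)$. A sequence of numbers \emph{BC-converges} to a computable real or measure if all but finitely many of its terms are indices of that object. It \emph{EX-converges} to the object if, in addition, it is eventually constant.

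\begin{defi}[Learning of reals]
A class $\CC$ of computable reals is EX-learnable if the guesses of some learner EX-converge to $Z$ along each $Z\in\CC$. BC-learnability is defined likewise.
\end{defi}

\begin{defi}[Learning of measures]\label{def:measures}
A class $\CC$ of computable measures is EX-learnable if some learner has the following property: whenever $\mu\in\CC$ and $X$ is $\mu$-random, the guesses along $X$ EX-converge to a measure $\nu\in\CC$ for which $X$ is random. If $\nu$ is only required to be computable, rather than in $\CC$, the class is \emph{weakly} EX-learnable. The BC notions are defined likewise.
\end{defi}

\subsection{The main result}

Two measures are \emph{effectively orthogonal} if no real is random for both. The following is Theorem~1.6 of \cite{BFS}.

\begin{thm}[The first equivalence theorem]\label{thm:main}
Let $f:\twome\to\MM$ be computable and let $\DD\subseteq\twome$ be effectively closed. Suppose that $f$ sends distinct members of $\DD$ to effectively orthogonal measures. Then a class $\DDast\subseteq\DD$ of computable reals is EX-learnable if and only if $f(\DDast)$ is EX-learnable, and it is BC-learnable if and only if $f(\DDast)$ is BC-learnable.
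\end{thm}

The proof consists of Lemma~\ref{lem:elim} and Section~\ref{sec:proof}. In both directions, the new learner describes an effectively closed set whose only member is the parameter. Section~\ref{sec:apps} applies the same tools to two other theorems of \cite{BFS} and is not needed for Theorem~\ref{thm:main}.

\subsection{Relation to earlier work}

The only earlier proof of Theorem~\ref{thm:main} known to us is in \cite[Sections 3.1--3.3]{BFS}. Most of it concerns the passage from measures to reals. For EX, it shows that the probability of each guess has a limit, proves a tail estimate to make the convergence uniform, and analyzes a rule that switches to a new index when that index is three times as heavy as the current one. For BC, it builds a different learner from majorities of partial computable measures. Each case takes three lemmas, and both rely on a modulus of continuity for $f$ and on an inverse of $f$ on indices.

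We keep two ideas from that proof: weighting guesses by their probability, and ignoring small changes in the weights. What we change is the object that is held fixed. Our learner stores a whole distribution of guesses and replaces it only when it is far from the current distribution. The stored distribution eventually always has a correct majority, which settles BC. For EX, the triangle inequality shows that it is replaced only finitely often. No limit of a weight is considered, and one fixed accuracy suffices throughout. We also let the guesses vote directly on candidate parameters, so there is no need to combine partial measures or to invert $f$ in a separate step.

Voting is an old method in probabilistic inductive inference (see the survey \cite{Amb}). In particular, Pitt \cite{Pitt} showed that EX and BC learners which toss coins and succeed with probability above $1/2$ can be made deterministic. One could reduce the harder direction to his theorem by sampling from the measure, but that would leave the main work inside the citation. We do not use it.

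In the other direction, the key fact is that a sample and a bound on its randomness deficiency compute the parameter. This is essentially the layerwise learnability of Bienvenu and Monin \cite{BM}, and we include its proof. The learner in \cite{BFS} searches for a valid bound and restarts after each failure. We remove the search by using the bound $k$ to compute the first $k$ bits.

\section{Background}\label{sec:background}

The definitions below agree with those of \cite[Section 2]{BFS}.

\subsection{Measures, indices and learners}\label{sec:indices}

We write $\mu(\sigma)$ for the measure of the \emph{cylinder} of reals extending the string $\sigma$. Let $W_e$ be the $e$th computably enumerable set of pairs $(\sigma,I)$, where $I$ is a relatively open subinterval of $[0,1]$ with dyadic endpoints. The number $e$ is an \emph{index} of $\mu$ if $\mu(\sigma)\in I$ for all $(\sigma,I)\in W_e$, and every $\sigma$ occurs in $W_e$ with arbitrarily short intervals. For any $e$, we say that a measure $\nu$ \emph{fits} $e$ if $\nu(\sigma)$ lies in the closure of $I$ for all $(\sigma,I)\in W_e$. If $e$ is an index of $\mu$, then $\mu$ is the only measure that fits $e$.

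A map $f:\twome\to\MM$ is \emph{computable} if one oracle machine approximates $f(Z)(\sigma)$ to any requested accuracy, given $Z$ and $\sigma$. Substituting a program for the oracle gives a computable function $g:\Nat\to\Nat$ that sends each index of a real $Z$ to an index of $f(Z)$.

We shall present learners as oracle machines that read a real and print guesses $e_0,e_1,\dots$ at their own pace. To obtain a total function on strings, run the machine on $\sigma$ for $|\sigma|$ steps, or until it reads beyond $\sigma$, and return the last guess printed (0 if there is none). Along any real on which infinitely many guesses are printed, this preserves both kinds of convergence.

\subsection{Randomness with respect to arbitrary measures}

The \emph{randomness deficiency} $\dd:\twome\times\MM\to\Nat\cup\{\infty\}$ is a function with the following properties, chosen largest up to an additive constant (see \cite{Gacs}):
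\begin{itemize}
\item[(D1)] the set $\{(X,\mu) \mid \dd(X,\mu)>k\}$ is effectively open, uniformly in $k$;
\item[(D2)] $\mu(\{X \mid \dd(X,\mu)>k\})<2^{-k}$ for all $\mu$ and $k$.
\end{itemize}
A real $X$ is \emph{$\mu$-random} if $\dd(X,\mu)<\infty$. For computable $\mu$ this is Martin-L\"of randomness. By (D2), the $\mu$-random reals have $\mu$-measure 1. The proof of Theorem~\ref{thm:main} uses only (D1) and (D2).

\subsection{Effectively closed sets}

A set of reals is \emph{effectively closed} if its complement is the union of a computably enumerable family of cylinders. Such a set is always given by a program for this enumeration. We need a form of the classical fact that effectively closed singletons are computable.

\begin{lem}[Elimination]\label{lem:elim}
Suppose that $P\subseteq\twome$ has at most one member. From $k$ and any enumeration of cylinders whose union is the complement of $P$, we can uniformly compute a string of length $k$ which equals $Z\restr_k$ if $P=\{Z\}$.
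\end{lem}
\begin{proof}
Wait until the cylinders enumerated so far cover all but at most one of the cylinders of length $k$. Output the string of the remaining one, or $0^k$ if none remains. The wait ends because, by compactness, each cylinder disjoint from $P$ is covered after finitely many steps. A cylinder that meets $P$ is never covered.
\end{proof}

For any effectively closed $P$, let $\prog(P)$ be the program which on input $i$ runs this procedure with $k=i+1$ and returns the last bit. The number $\prog(P)$ is computable from the program for $P$, and it is an index of $Z$ whenever $P=\{Z\}$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $f,\DD,\DDast$ as in the theorem, and fix one of the criteria EX and BC. The words `learn' and `converge' refer to that criterion. Every measure has random reals, so orthogonality makes $f$ injective on $\DD$. Orthogonality also forces $\nu=\mu$ in Definition~\ref{def:measures}. Thus learning $f(\DDast)$ means converging to $f(Z)$ along every $f(Z)$-random real, for each $Z\in\DDast$.

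\subsection{From a learner of reals to a learner of measures}\label{sec:forward}

Let $\LL$ learn $\DDast$. For a real $X$ and $k\in\Nat$, consider
\[
P(X,k)=\{Y\in\DD \mid \dd(X,f(Y))\leq k\}.
\]
This set has at most one member, by orthogonality. By (D1), its complement can be enumerated from $X$ and $k$. On input $X$, the new learner applies Lemma~\ref{lem:elim} to $P(X,k)$ to get a string $\sigma_k$ of length $k$, and prints $g(\LL(\sigma_k))$ as its $k$th guess.

Suppose that $Z\in\DDast$ and $X$ is $f(Z)$-random. For all $k\geq\dd(X,f(Z))$ we have $P(X,k)=\{Z\}$, so the $k$th guess is $g(\LL(Z\restr_k))$. Hence the guesses converge to $f(Z)$. This proves the `only if' direction.

\subsection{From a learner of measures to a learner of reals}\label{sec:backward}

The `if' direction is a special case of the next statement, since random reals have measure 1.

\begin{prop}\label{prop:back}
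Let $f:\twome\to\MM$ be computable and injective on an effectively closed set $\DD$, and let $\DDast\subseteq\DD$. Suppose that for each $Z\in\DDast$, the guesses of a learner $\VV$ converge to $f(Z)$ along $f(Z)$-almost every real. Then $\DDast$ is learnable.
\end{prop}

\textbf{Proof idea.}
From $Z$ we can estimate the distribution of the $n$th guess of $\VV$. Any distribution with a correct majority yields a program for $Z$. This leaves so much room for error that we may keep an old estimate until it is far from the current one.

\textbf{Ballots.}
A \emph{ballot} is a probability distribution on $\Nat$ with finite support and rational values. We compare distributions by the total variation metric $\|p-q\|=\max_{S\subseteq\Nat}|p(S)-q(S)|$, which for ballots is a rational number that we can compute exactly. For $e\in\Nat$ and a ballot $r$, put
\[
F_e=\{Y\in\DD \mid f(Y)\text{ fits }e\},
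\qquad
Q_r=\big\{Y \mid r(\{e \mid Y\in F_e\})>1/2\big\}.
\]
The sets $F_e$ are uniformly effectively closed, since a failure to fit shows up at some finite accuracy. So are the sets $Q_r$, each being an explicit finite union of finite intersections of sets $F_e$. If $e$ is an index of $f(Z)$ with $Z\in\DD$, then $F_e=\{Z\}$ by injectivity. Since any two sets of $r$-weight above $1/2$ intersect, for $Z\in\DD$ we obtain:
\begin{equation}\label{eq:majority}
\text{if the indices of $f(Z)$ have total $r$-weight above $1/2$, then $Q_r=\{Z\}$.}
\end{equation}

\textbf{Construction of $\LL$.}
On input $Z$, write $\mu=f(Z)$ and let $p_n$ be the distribution of $\VV(X\restr_n)$ when $X$ is drawn from $\mu$. It is determined by the finitely many values $\VV(\tau)$ and $\mu(\tau)$ with $|\tau|=n$. Using $Z$, we can therefore compute a ballot $q_n$ with $\|q_n-p_n\|<0.1$. Let $r_0=q_0$, and for $n>0$ let
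\[
r_n=\begin{cases}
r_{n-1} & \text{if } \|r_{n-1}-q_n\|\leq 0.3,\\
q_n & \text{otherwise.}
\end{cases}
\]
The $n$th guess of $\LL$ is $\prog(Q_{r_n})$. This number depends only on the ballot $r_n$.

\textbf{Properties of $\LL$.}
Let $Z\in\DDast$ and let $C$ be the set of indices of $\mu=f(Z)$. Let $G_N$ be the set of reals $X$ such that the guesses $\VV(X\restr_n)$ with $n\geq N$ all lie in $C$ and, in the EX case, are all equal. These closed sets increase with $N$ and their union has $\mu$-measure 1. Fix $N$ with $\mu(G_N)>0.9$.

By construction $\|r_n-q_n\|\leq 0.3$, so $\|r_n-p_n\|<0.4$. Hence for $n\geq N$,
\[
r_n(C)>p_n(C)-0.4\geq\mu(G_N)-0.4>1/2 .
\]
By \eqref{eq:majority}, every guess of $\LL$ from step $N$ on is an index of $Z$. This completes the BC case.

In the EX case, $\VV(X\restr_m)=\VV(X\restr_n)$ whenever $X\in G_N$ and $m,n\geq N$. Thus $\|p_m-p_n\|<0.1$, and so $\|q_m-q_n\|<0.3$, for all $m,n\geq N$. If the stored ballot is replaced at a step $m\geq N$, it becomes $q_m$ and is therefore never replaced again. So the guesses of $\LL$ are also eventually constant. This proves Proposition~\ref{prop:back} and Theorem~\ref{thm:main}.\qed

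\section{Applications}\label{sec:apps}

\subsection{Weak learning}

The following is Theorem~1.7 of \cite{BFS}, with the parametrization used there. Let $Z\oplus Y$ be the real with $Z$ in the even positions and $Y$ in the odd positions.

\begin{thm}[The second equivalence theorem]
Let $f(Z)$ be the distribution of $Z\oplus Y$ for uniformly distributed $Y$, which is a measure without atoms. A class $\CC$ of computable reals is EX-learnable if and only if $f(\CC)$ is weakly EX-learnable, and likewise for BC.
\end{thm}
\begin{proof}
The map $f$ is computable and injective. Let $Z\in\CC$ and let $X$ be $f(Z)$-random. No prefix of $X$ is $f(Z)$-null, so $Z$ can be read from the even positions of $X$. Applying a learner for $\CC$ to these bits, followed by $g$, proves `only if'.

Conversely, let $\VV$ weakly learn $f(\CC)$. By Proposition~\ref{prop:back} with $\DD=\twome$, it suffices to compute from $X$ a sequence of guesses converging to $f(Z)$. The guesses $e_n=\VV(X\restr_n)$ converge to some computable $\nu$ for which $X$ is random. Let $\bar\nu$ be its marginal on the even positions. The effectively closed set $\{Z\oplus Y\mid Y\in\twome\}$ contains a $\nu$-random real, so it is not $\nu$-null. That is, $\bar\nu(\{Z\})>0$.

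We now use the standard method for computing an atom. For any $e$, sums of endpoints of intervals in $W_e$ give purported upper and lower bounds on the marginal measure of each string. Define an effectively closed set $R(e,\sigma)$ by starting with the reals $Y$ that extend $\sigma$, and removing $Y$ when an upper bound for one of its prefixes is less than $2/3$ of a lower bound for $\sigma$. If $e$ is an index of $\nu$, then
\[
R(e,Z\restr_m)=\big\{Y \mid Y\restr_m=Z\restr_m \text{ and } \bar\nu(\{Y\})\geq\tfrac23\,\bar\nu(Z\restr_m)\big\}.
\]
This set does not depend on which index of $\nu$ is used, and it has at most one member. It equals $\{Z\}$ for all large $m$, because $\bar\nu(Z\restr_m)\to\bar\nu(\{Z\})>0$.

Take $g(\prog(R(e_n,Z\restr_m)))$ as the $n$th guess, with $m$ chosen as follows. For BC, let $m=n$. For EX, let $m\leq n$ be least such that $Z$ is not removed from $R(e_n,Z\restr_m)$ within $n$ steps, or $m=n$ if there is none. In the EX case $e_n$ stabilizes at some $e$, and $m$ then stabilizes at the least value with $Z\in R(e,Z\restr_m)$. In both cases the guesses converge to $f(Z)$.
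\end{proof}

\subsection{An extension for EX learning}

The next theorem is the result of \cite[Section 3.4]{BFS}. It can be proved without any voting.

\begin{thm}\label{thm:ext}
Let $f:\twome\to\MM$ be computable and injective on an effectively closed set $\DD$, and let $\DDast\subseteq\DD$ consist of computable reals. Suppose that $\VV$ weakly EX-learns $f(\DDast)$, and that for each $Z\in\DDast$ it EX-converges to $f(Z)$ along at least one $f(Z)$-random real. Then $\DDast$ is EX-learnable.
\end{thm}
\begin{proof}
Let $Z\in\DDast$. Call a triple $(e,k,N)$ \emph{good} if $Z\in F_e$ and the set
\[
\{X \mid \dd(X,f(Z))\leq k \text{ and } \VV(X\restr_n)=e \text{ for all } n\geq N\}
\]
is nonempty. The complement of this set can be enumerated from $Z$. By compactness, the triples that are not good can therefore be enumerated uniformly from $Z$. By hypothesis, a good triple exists. In any good triple, $e$ is the limit of $\VV$ along an $f(Z)$-random real, so it is an index of a measure. That measure is $f(Z)$, since $f(Z)$ fits $e$, and hence $F_e=\{Z\}$.

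At step $n$, guess $\prog(F_e)$ for the first triple $(e,k,N)$, in a fixed listing, that has not been rejected within $n$ steps. The chosen triple stabilizes at the first good one, so the guesses EX-converge to $Z$.
\end{proof}

\section{Conclusion and an open question}

Theorem~\ref{thm:main} rests on compactness and on the fact that a large majority survives a moderate perturbation. The constructions of Section~\ref{sec:proof} do not depend on the criterion. They also apply unchanged to learners with an oracle, as the applications in \cite{BFS} require, because the programs they print never call the given learner.

The proof of Theorem~\ref{thm:ext} depends on a fixed limiting index. We do not know whether that theorem remains true with BC in place of EX throughout.

\end{document}
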